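\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem~\ref{th:main}}
\newtheorem*{appthm}{Theorem~\ref{th:exponents}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\GP}[2]{\left( #1 \, . \, #2 \right)}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title[Hyperbolic isometries from scalene triangles]
{Simultaneous hyperbolic isometries from scalene triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

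\begin{abstract}
Let a group act on finitely many $\delta$--hyperbolic spaces, with a
hyperbolic element in each action.  We give a short proof that some element is
hyperbolic in all of the actions.  It uses only Gromov's four point inequality
and Ramsey's theorem for triangles.  This recovers a theorem of Clay and Uyanik
and its extension by Cui and Wan.  The proof is effective, and as an
application we answer a question of Fioravanti and Kerr.
\end{abstract}

\maketitle

\section{Introduction}

An isometry of a $\delta$--hyperbolic space is \emph{hyperbolic} if it moves
points away from themselves at a linear rate under iteration.  Many important
classes of group elements are detected by this property, pseudo-Anosov mapping
classes and fully irreducible outer automorphisms among them.  When a group
acts on several such spaces, one would like a single element that is hyperbolic
on all of them.

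Clay and Uyanik produced such an element under two assumptions: each action has
a hyperbolic element, and in each action every element either is hyperbolic or
has a periodic orbit~\cite[Theorem~5.1]{CU}.  From this they deduced a
conjecture of Handel and Mosher on subgroups of $\Out(F_N)$.  We give a short,
self-contained proof of their theorem.  It does not need the second assumption.

\begin{mainthm}
Let a group $G$ act by isometries on $\delta$--hyperbolic spaces
$X_1,\ldots,X_n$.  If for each $i$ some $f_i \in G$ is hyperbolic on $X_i$,
then some $f \in G$ is hyperbolic on every $X_i$.
\end{mainthm}

\begin{remark}
In this generality the statement is due to Cui and
Wan~\cite[Theorem~1.1]{CW}, which is the closest earlier work.  They construct
simultaneously contracting elements by an induction, using an extension lemma
and pigeonhole counts in several cases, and then bring in Busemann
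quasimorphisms.  They also prove a positive density result, which we do not
address.  Versions under further hypotheses were obtained by Genevois~\cite{Gen}
(no parabolic elements), by Balasubramanya and Fern\'os~\cite{BF} (actions of
general type, using the random walk theory of~\cite{MT}) and by Kassel and
Potrie~\cite{KP} (semigroups, with no action having a unique global fixed point
at infinity).  The argument in~\cite{CU} is an induction based on North-South
dynamics on the boundaries.
\end{remark}

Our proof involves no boundaries, quasi-geodesics, quasimorphisms or induction
on the actions, and it treats all types of action alike.  It has three steps.
\begin{enumerate}
\item If $g_1^{-1}g_2$, $g_2^{-1}g_3$ and $g_1^{-1}g_3$ all fail to be
hyperbolic, then the triangle with vertices $g_1x$, $g_2x$, $g_3x$ is nearly
isosceles.
\item For random words $g_1,\ldots,g_R$ of the form
$f_1^{a_1}\cdots f_n^{a_n}$, it is likely that none of these triangles is nearly
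isosceles, in any of the spaces.
\item If each $g_j^{-1}g_k$ failed to be hyperbolic on some space, then Ramsey's
theorem would give a triangle whose three sides fail on the same space.
\end{enumerate}
The first step is classical: it is a coarse form of Serre's lemma on
trees~\cite[I.6.5]{Serre}, and up to constants it can be found
in~\cite[Chapter~9, \S2]{CDP}.  Counting bad choices of words is also a feature
of~\cite{CW}.  What we add is the reduction to scalene triangles through
Ramsey's theorem.  All of the geometric estimates are proved below.

The exponents that arise are bounded independently of the group and the spaces.
This yields the following application, in which $\tau_i$ denotes stable
translation length on $X_i$.  Fioravanti and Kerr obtained such a bound for
trees and asked whether one exists for hyperbolic spaces~\cite[Appendix~A]{FK}.

\begin{appthm}
Given $n \geq 1$, $\delta \geq 0$ and $\epsilon > 0$, there is an $M$ with the
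following property.  Let $G$ act by isometries on $\delta$--hyperbolic spaces
$X_1,\ldots,X_n$, and let $g,h \in G$ satisfy
$\max\{\tau_i(g),\tau_i(h)\} \geq \epsilon$ for each $i$.  Then there are
integers $1 \leq a,b \leq M$ such that $g^ah^b$ is hyperbolic on every $X_i$.
\end{appthm}

Section~\ref{sec:background} fixes definitions.  Section~\ref{sec:estimates}
contains all of the geometry, including the first step.  The second step is
carried out in Section~\ref{sec:scalene} and the third in
Section~\ref{sec:simultaneous}, where Theorem~\ref{th:main} is proved.  The
application is given in Section~\ref{sec:application}.

\section{Background on $\delta$--hyperbolic spaces}\label{sec:background}

\subsection{The four point inequality}

The \emph{Gromov product} in a metric space $(X,d)$ is
$\GP{p}{q}_w = \frac12\bigl(d(p,w) + d(q,w) - d(p,q)\bigr)$.

\begin{definition}
The space $X$ is \emph{$\delta$--hyperbolic} if for all $p,q,r,w \in X$:
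\begin{equation}\label{eq:gromov}
\GP{p}{q}_w \geq \min\left\{ \GP{p}{r}_w, \GP{r}{q}_w \right\} - \delta.
\end{equation}
\end{definition}

A geodesic space with $\delta'$--slim triangles satisfies~\eqref{eq:gromov} for
a $\delta$ depending only on $\delta'$~\cite[III.H.1.22]{BH}, so this includes
the spaces considered in~\cite{CU}.  Expanding the products
turns~\eqref{eq:gromov} into the \emph{four point inequality}:
\begin{equation}\label{eq:four}
d(p,q) + d(r,w) \leq \max\{ d(p,r) + d(q,w),\ d(q,r) + d(p,w) \} + 2\delta.
\end{equation}

\subsection{Isometries}

The \emph{stable translation length} of $f \in \Isom(X)$ is
\[ \tau(f) = \lim_{k \to \infty} \frac{d(x,f^kx)}{k}
           = \inf_{k \geq 1} \frac{d(x,f^kx)}{k}. \]
The limit exists and equals the infimum by subadditivity.  It is independent of
$x \in X$ and invariant under conjugation, and $\tau(f^k) = \abs{k}\tau(f)$ for
$k \in \ZZ$.

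\begin{definition}
An isometry $f$ is \emph{hyperbolic} if $\tau(f) > 0$.  Equivalently, there is
a $t > 0$ with $d(f^jx,f^kx) \geq t\abs{j-k}$ for all $j,k \in \ZZ$.
\end{definition}

\section{Two estimates for isometries}\label{sec:estimates}

Throughout this section $X$ is $\delta$--hyperbolic.  Both estimates come from
the next lemma, which is a standard use of the four point inequality; compare
\cite[Chapter~9, \S2]{CDP} and~\cite{OR}.

\begin{lemma}\label{lem:orbit}
Let $f \in \Isom(X)$ and $y,z \in X$.  Set
\[ t = d(z,f^2z) - d(z,fz) - 2\delta \quad\text{and}\quad
   \phi(a) = d(y,f^az). \]
\begin{enumerate}
\item\label{item:grow} If $t > 0$, then for each $b \in \ZZ$ there is a sign
$e = \pm 1$ such that $\phi(b+ek) \geq \phi(b) + kt$ for all $k \geq 0$.
Moreover, $f$ is hyperbolic.
\item\label{item:tau} $\tau(f) \leq \max\{\delta,\ t + 4\delta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
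(1) For any $a \in \ZZ$, inequality~\eqref{eq:four} with
$(p,q,r,w) = (f^{a-1}z,f^{a+1}z,f^az,y)$ reads:
\begin{equation}\label{eq:convex}
\max\{\phi(a-1),\phi(a+1)\} \geq \phi(a) + t.
\end{equation}
So we may choose $e$ with $\phi(b+e) \geq \phi(b) + t$.  Whenever
$\phi(a) \geq \phi(a-e) + t$, the value $\phi(a-e)$ is too small to account
for~\eqref{eq:convex}, and hence $\phi(a+e) \geq \phi(a) + t$.  The first claim
follows by induction.  Taking $y = z$ and $b = 0$ gives $d(z,f^kz) \geq kt$, so
$f$ is hyperbolic.

(2) Let $\ell_k = d(z,f^kz)$ and $c = \max\{\delta, t+4\delta\}$.  For
$k \geq 1$, inequality~\eqref{eq:four} with $(p,q,r,w) = (f^{-1}z,f^kz,z,fz)$
gives:
\[ \ell_{k+1} \leq \max\{\ell_{k-1} + 2\delta,\ \ell_k + t + 4\delta\}
   \leq \max\{\ell_{k-1} + 2c,\ \ell_k + c\}. \]
By induction $\ell_k \leq \ell_1 + kc$ for all $k \geq 0$.  Thus
$\tau(f) \leq c$.
\end{proof}

The first estimate says that an orbit of an isometry with large translation
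length meets a thin spherical shell at most twice.

\begin{proposition}\label{prop:shell}
Suppose $f \in \Isom(X)$ has $\tau(f) > 14\delta$.  For any $y,z \in X$ and
$c \in \RR$, at most two integers $a$ satisfy
$c \leq d(y,f^az) \leq c + 10\delta$.
\end{proposition}

\begin{proof}
Use the notation of Lemma~\ref{lem:orbit}.  Part~\eqref{item:tau} shows that
$t > 10\delta$.  If $a < b < a'$ were three solutions, then by
part~\eqref{item:grow} one of $\phi(a)$ and $\phi(a')$ would be at least
$\phi(b) + t > c + 10\delta$, which is absurd.
\end{proof}

The second estimate is the coarse form of Serre's lemma.  Fix $x \in X$ and
write $\abs{g} = d(x,gx)$ for $g \in \Isom(X)$.

\begin{proposition}\label{prop:isosceles}
Suppose $u,v \in \Isom(X)$ satisfy $\abs{v} \leq \abs{u} \leq \abs{uv}$ and
none of $u$, $v$, $uv$ is hyperbolic.  Then $\abs{uv} \leq \abs{u} + 10\delta$.
\end{proposition}

\begin{proof}
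For $g \in \{u,v,uv\}$, Lemma~\ref{lem:orbit}\eqref{item:grow} implies that
$\abs{g^2} \leq \abs{g} + 2\delta$, and therefore:
\[ 2\GP{g^{-1}x}{gx}_x = 2\abs{g} - \abs{g^2} \geq \abs{g} - 2\delta
   \geq \abs{v} - 2\delta. \]
We also have:
\begin{align*}
2\GP{ux}{uvx}_x &= \abs{u} + \abs{uv} - \abs{v} \geq \abs{v}, \\
2\GP{(uv)^{-1}x}{v^{-1}x}_x &= \abs{uv} + \abs{v} - \abs{u} \geq \abs{v}.
\end{align*}
Hence any two consecutive points in the list
\[ u^{-1}x, \quad ux, \quad uvx, \quad (uv)^{-1}x, \quad v^{-1}x, \quad vx \]
have Gromov product at least $\frac12\abs{v} - \delta$ at $x$.  Four
applications of~\eqref{eq:gromov} now give:
\[ \abs{u} + \abs{v} - \abs{uv} = 2\GP{u^{-1}x}{vx}_x
   \geq \abs{v} - 10\delta. \qedhere \]
\end{proof}

\section{Finding scalene triangles}\label{sec:scalene}

From now on $G$ acts by isometries on $\delta$--hyperbolic spaces
$X_1,\ldots,X_n$.  Choose basepoints $x_i \in X_i$.  For $g,h \in G$, let
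$d_i(g,h)$ be the distance in $X_i$ from $gx_i$ to $hx_i$, and let $\tau_i(g)$
be the stable translation length of $g$ on $X_i$.  Set
\[ R = 3 \cdot n! \quad\text{and}\quad N = 2nR^3. \]

\begin{proposition}\label{prop:scalene}
Suppose $f_1,\ldots,f_m \in G$ and that for each $i$ there is an $s$ with
$\tau_i(f_s) > 14\delta$.  Then there are elements
\begin{equation}\label{eq:words}
g_j = f_1^{a_{j,1}} \cdots f_m^{a_{j,m}}, \qquad (j-1)N < a_{j,s} \leq jN,
\qquad j = 1,\ldots,R,
\end{equation}
such that there are no $i$ and distinct $j,k,l$ for which
\begin{equation}\label{eq:bad}
d_i(g_j,g_l) \leq d_i(g_j,g_k) \leq d_i(g_j,g_l) + 10\delta.
\end{equation}
\end{proposition}

\begin{proof}
Choose the integers $a_{j,s}$ independently and uniformly at random, each from
its $N$ permitted values.  Fix $i$ and distinct $j,k,l$, and take $s$ with
$\tau_i(f_s) > 14\delta$.  Condition on all of the exponents other than
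$a = a_{k,s}$.  This determines $g_j$ and $g_l$, and $g_k = hf_s^ah'$ for some
$h,h' \in G$ not depending on $a$.  So $d_i(g_j,g_l)$ is a constant, while
$d_i(g_j,g_k)$ is the distance from $y = h^{-1}g_jx_i$ to $f_s^az$, where
$z = h'x_i$.  By Proposition~\ref{prop:shell}, at most two values of $a$
satisfy~\eqref{eq:bad}.

Thus~\eqref{eq:bad} has probability at most $2/N$ for each $(i,j,k,l)$.  There
are fewer than $nR^3 = N/2$ such quadruples, so some choice of exponents avoids
them all.
\end{proof}

\section{Producing the simultaneously hyperbolic element}
\label{sec:simultaneous}

We need the simplest case of Ramsey's theorem (see~\cite{GG}): \emph{if the
edges of the complete graph on $3 \cdot n!$ vertices are colored with $n$
colors, then some triangle is monochromatic.}  This is clear for $n = 1$.  For
$n \geq 2$, any given vertex is joined to at least $3 \cdot (n-1)!$ others by
edges of a single color.  Either that color occurs on an edge between two of
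these, or induction applies to them.

\begin{proposition}\label{prop:quotient}
Let $g_1,\ldots,g_R$ be as in Proposition~\ref{prop:scalene}.  Then there are
$j < k$ such that $g_j^{-1}g_k$ is hyperbolic on every $X_i$.
\end{proposition}

\begin{proof}
Suppose not.  Color each pair $\{j,k\}$ by an index $i$ such that
$g_j^{-1}g_k$, and hence also its inverse $g_k^{-1}g_j$, is not hyperbolic on
$X_i$.  There is a monochromatic triangle, say of color $i$.  Name its vertices
$j,k,l$ so that
\[ d_i(g_l,g_k) \leq d_i(g_j,g_l) \leq d_i(g_j,g_k). \]
Let $u = g_j^{-1}g_l$ and $v = g_l^{-1}g_k$, so that $uv = g_j^{-1}g_k$.  None
of these three elements is hyperbolic on $X_i$, and the three distances above
are $\abs{v}$, $\abs{u}$ and $\abs{uv}$ for the basepoint $x_i$.
Proposition~\ref{prop:isosceles} now gives~\eqref{eq:bad}, a contradiction.
\end{proof}

\begin{theorem}\label{th:main}
Let a group $G$ act by isometries on $\delta$--hyperbolic spaces
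$X_1,\ldots,X_n$.  If for each $i$ some $f_i \in G$ is hyperbolic on $X_i$,
then some $f \in G$ is hyperbolic on every $X_i$.
\end{theorem}

\begin{proof}
Replace each $f_i$ by a power so that $\tau_i(f_i) > 14\delta$.  Then apply
Proposition~\ref{prop:scalene} with $m = n$, and let $f$ be the element
$g_j^{-1}g_k$ given by Proposition~\ref{prop:quotient}.
\end{proof}

\section{Application to bounded exponents}\label{sec:application}

So far it has not mattered that the ranges in~\eqref{eq:words} increase with
$j$.  We use this now to obtain positive words.

\begin{theorem}\label{th:exponents}
Given $n \geq 1$, $\delta \geq 0$ and $\epsilon > 0$, there is an $M$ with the
following property.  Let $G$ act by isometries on $\delta$--hyperbolic spaces
$X_1,\ldots,X_n$, and let $g,h \in G$ satisfy
$\max\{\tau_i(g),\tau_i(h)\} \geq \epsilon$ for each $i$.  Then there are
integers $1 \leq a,b \leq M$ such that $g^ah^b$ is hyperbolic on every $X_i$.
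\end{theorem}

\begin{proof}
Let $P = \lfloor 14\delta/\epsilon \rfloor + 1$ and
$M = PRN = 2nP(3 \cdot n!)^4$.  As $P\epsilon > 14\delta$,
Proposition~\ref{prop:scalene} applies with $m = 2$, $f_1 = g^P$ and
$f_2 = h^P$.  By Proposition~\ref{prop:quotient} there are $j < k$ such that
\[ g_j^{-1}g_k = f_2^{-a_{j,2}} f_1^{a_{k,1} - a_{j,1}} f_2^{a_{k,2}} \]
is hyperbolic on every $X_i$.  The same is true of its conjugate
$f_1^{a_{k,1} - a_{j,1}} f_2^{a_{k,2} - a_{j,2}}$.  Since $j < k$, both of these
exponents lie between $1$ and $RN$ by~\eqref{eq:words}.  So this conjugate
equals $g^ah^b$ with $1 \leq a,b \leq M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF}
{\sc Balasubramanya, S., and Fern\'os, T.}
\newblock The semi-simple theory of higher rank acylindricity.
\newblock Preprint.

\bibitem{BH}
{\sc Bridson, M.~R., and Haefliger, A.}
\newblock {\em Metric spaces of non-positive curvature}, vol.~319 of {\em
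Grundlehren der Mathematischen Wissenschaften}.
\newblock Springer-Verlag, Berlin, 1999.

\bibitem{CU}
{\sc Clay, M., and Uyanik, C.}
\newblock Simultaneous construction of hyperbolic isometries.
\newblock {\em Pacific J. Math. 294}, 1 (2018), 71--88.
\newblock arXiv:1609.05579.

\bibitem{CDP}
{\sc Coornaert, M., Delzant, T., and Papadopoulos, A.}
\newblock {\em G\'eom\'etrie et th\'eorie des groupes}, vol.~1441 of {\em
Lecture Notes in Mathematics}.
\newblock Springer-Verlag, Berlin, 1990.

\bibitem{CW}
{\sc Cui, J., and Wan, R.}
\newblock A general construction of simultaneously hyperbolic elements.
\newblock arXiv:2505.09454.

\bibitem{FK}
{\sc Fioravanti, E., and Kerr, A.}
\newblock Short positive loxodromics in graph products.
\newblock arXiv:2410.06751.

\bibitem{Gen}
{\sc Genevois, A.}
\newblock Hyperbolicities in {CAT}(0) cube complexes.
\newblock {\em Enseign. Math. 65} (2019), 33--100.

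\bibitem{GG}
{\sc Greenwood, R.~E., and Gleason, A.~M.}
\newblock Combinatorial relations and chromatic graphs.
\newblock {\em Canad. J. Math. 7} (1955), 1--7.

\bibitem{KP}
{\sc Kassel, F., and Potrie, R.}
\newblock A simultaneous {A}bels--{M}argulis--{S}oifer lemma.
\newblock arXiv:2508.08111.

\bibitem{MT}
{\sc Maher, J., and Tiozzo, G.}
\newblock Random walks on weakly hyperbolic groups.
\newblock {\em J. Reine Angew. Math. 742} (2018), 187--239.

\bibitem{OR}
{\sc Oreg\'on-Reyes, E.}
\newblock Properties of sets of isometries of {G}romov hyperbolic spaces.
\newblock {\em Groups Geom. Dyn. 12}, 3 (2018), 889--910.

\bibitem{Serre}
{\sc Serre, J.-P.}
\newblock {\em Trees}.
\newblock Springer-Verlag, Berlin, 1980.

\end{thebibliography}

\end{document}
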